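\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[left = 2.5cm, right = 2.5cm, bottom = 3cm, top = 2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\title{Bootstrap pivots with exponentially small error in the presence of many nuisance parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order likelihood methods and the parametric bootstrap give $p$-values that are uniform up to a power of the sample size, and they lose their validity when nuisance parameters are too numerous. It is proved here that nuisance parameters can be eliminated up to an exponentially small error. We consider bounded analytic estimating equations for $n$ independent observations with an arbitrary fixed design, whose largest leverage is $h$. If $h\log n$ is below a constant, a bootstrap with complex weights yields a randomized pivot whose null distribution is known to within $\exp(-c/h)$ in total variation. If $h \log n\to0$, its local power can be made arbitrarily close to that of the usual first-order test with the nuisance bias removed, which is optimal in likelihood models. The data may be discrete, and only the means of the estimating functions need be specified. With $q$ strata of size $m$ the error is $\exp(-cm)$, for $q$ up to $\exp(cm)$. Crossed effects, networks and regressions with up to $cn/\log n$ covariates are also covered. A logistic model shows that neither the exponent $1/h$ nor the condition on $h\log n$ can be improved, except for constants.
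\end{abstract}

\section{Introduction}

Exact inference about a scalar parameter calls for a pivot, whose distribution is free of the nuisance parameters. Informative pivots are rare outside exponential families and transformation models \citep{Linnik}, and much of higher-order asymptotics is about how closely they can be approximated. With a fixed number of parameters, the modified signed likelihood root \citep{BN} and the constrained parametric bootstrap \citep{LY} give $p$-values that are uniform with error $O(n^{-3/2})$. Iterating the bootstrap gains further powers of $n$ \citep{Beran, HM}. These refinements generally require continuous data.

Accuracy deteriorates as the number of nuisance parameters grows. With $q$ strata of size $m$, the modified root is valid for $q=o(m^3)$ \citep{Sartori}. For continuous data and $q=O(m^\alpha)$, $1\le\alpha<3$, \citet{BKSS} show that parametric bootstrap $p$-values have error $O(m^{(\alpha-3)/2})$; see also \citet{HJ}. Higher-order orthogonality removes the bias to any fixed order \citep{BJW, BJNW}, and \citet{BDPW} obtain exponentially small bias for average effects in panels. These bias corrections lead to first-order normal limits, and do not give a comparably small error in the $p$-value.

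Less is known for a general design. \citet{Mammen} expands regression $M$-estimators when the largest leverage $h$ satisfies $hn^{1/3}(\log n)^{2/3}\to0$. For identically distributed data and $p$ parameters, the jackknife is valid roughly up to $p=n^{2/3}$ \citep{Lin}, and Taylor corrections reach powers of $n$ arbitrarily close to one when a suitable base estimator exists \citep{KL}. The resampling scheme of \citet{BJ} is close in purpose to ours, but its error bounds are also polynomial.

We ask how accurately nuisance parameters can be eliminated without losing power, and how many of them can be tolerated. For analytic models both answers depend on the design only through $h$. The attainable error is $\exp(-c/h)$, and $h\log n$ must be below a constant. The second answer is a nonlinear counterpart of the familiar condition $h\to0$ for least squares. The first says that the whole null distribution of a statistic, and not only its mean, can be corrected beyond all orders. This is so even when the distributions of the observations are unknown and all different.

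The method is a weighted bootstrap of the estimating equation, as in \citet{CB}, but with complex weights that have mean one and all higher moments zero. It draws on several earlier ideas. Imaginary noise was used for unbiased estimation by \citet{Stefanski}, and complex random variables were used to cancel repeated indices by \citet{Kane}. Deleting diagonal terms underlies the higher-order influence functions of \citet{Robins}. Band-limited kernels come from deconvolution \citep{SC}, and leave-one-out perturbation is used for high-dimensional regression by \citet{EK}. The results are theoretical, and no attempt is made to optimize constants.

\section{Background}
\label{sec:background}

Let $Y_1,\ldots,Y_n$ be independent, $n\ge2$. Observation $j$ depends on $\theta\in\R^p$ through the $r$ linear predictors $x_j^\top\theta$, where $x_j$ is a known $p\times r$ matrix and $r$ is fixed. It contributes a known estimating function $u_j(\eta)=u_j(Y_j;\eta)\in\R^r$, for instance its score for $\eta$. The usual estimator solves $\sum_j x_ju_j(x_j^\top\theta)=0$. The parameter of interest is $\psi=g^\top\theta$ with $g\neq0$, and the true values are $\theta_0$, $\psi_0$ and $\eta_{0j}=x_j^\top\theta_0$.

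We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $u_j'$ for the Jacobian matrix. The symbol $\top$ denotes transposition without conjugation, and $*$ the conjugate transpose. The matrix $G=\sum_jx_jx_j^\top$ is assumed to be invertible, and the largest leverage is
\[
h=\max_j\|x_j^\top G^{-1}x_j\|\,.
\]

\begin{condition}\label{c1}
Each $u_j$ extends holomorphically to $\{\eta\in\C^r:|\eta-\eta_{0j}|<1\}$, where $|u_j|\le M$. Moreover, $\E\{u_j(\eta_{0j})\}=0$ for every $j$.
\end{condition}

\begin{condition}\label{c2}
The matrices $A=-\sum_jx_j\E\{u_j'(\eta_{0j})\}x_j^\top$ and $B=\sum_jx_j\Var\{u_j(\eta_{0j})\}x_j^\top$ satisfy $v^\top Av\ge(M/\kappa)\,v^\top Gv$ and $v^\top Bv\ge(M/\kappa)^2v^\top Gv$ for all $v\in\R^p$ and some $\kappa\ge1$.
\end{condition}

Any other radius in Condition~\ref{c1} can be reduced to one by rescaling $\theta$. Unbounded estimating functions are treated in Proposition~\ref{p:unbounded}. The benchmark for first-order inference is
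\[
L_0=\sigma^{-1}g^\top A^{-1}\sum_jx_ju_j(\eta_{0j})\,,\qquad \sigma^2=g^\top A^{-1}BA^{-\top}g\,.
\]
When the $u_j$ are scores, $\sigma^2$ is the Cram\'er--Rao bound and $L_0$ is the standardized efficient score at the true nuisance parameter.

The bootstrap weights are independent copies of $W=2e^{i\vartheta}$, where $\vartheta$ has density $(1+\cos\vartheta)/(2\pi)$ on $(-\pi,\pi)$. Then $\E(W)=1$ and $\E(W^k)=0$ for $k\ge2$, so that
\begin{equation}\label{weights}
\E\{H(W)\}=H(0)+H'(0)
\end{equation}
for every $H$ holomorphic on $|w|<3$. Also, $\re W$ and $\im W$ have variances $1$ and $2$. A bootstrap replicate is a root $\theta_W\in\C^p$ of
\begin{equation}\label{weq}
U_W(\theta)=\sum_jW_jx_ju_j(x_j^\top\theta)=0\,.
\end{equation}
The choice of root is specified in Section~\ref{sec:theory}. With $u_j$ and $u_j'$ evaluated at $x_j^\top\theta_W$, let $J_W=-\sum_jW_jx_ju_j'x_j^\top$ and $B_W=\sum_jW_jx_ju_ju_j^\top x_j^\top$. The weighted Wald statistic is
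\[
Z(\psi)=\frac{g^\top\theta_W-\psi}{V_W^{1/2}}\,,\qquad V_W=g^\top J_W^{-1}B_WJ_W^{-\top}g\,,
\]
with the principal square root.

Fix $S\ge1$ and consider the density
\[
\nu(x)=\frac{S\,(\cosh1-\cos Sx)}{\pi\sinh 1\,(1+S^2x^2)}\,.
\]
It is strictly positive and has scale $1/S$. The Fourier transform of the Cauchy density shows that its characteristic function is $\hat\nu(s)=\sinh(1-|s|/S)/\sinh1$ for $|s|\le S$, and zero otherwise. The convolution of $\nu$ with the standard normal density is the entire function
\begin{equation}\label{omega}
\omega(z)=\frac1{2\pi}\int_{-S}^Se^{-isz-s^2/2}\,\hat\nu(s)\,ds\,.
\end{equation}
Let $\Omega$ be the corresponding distribution function on $\R$.

Draw $K$ independent sets of weights, and let $Z_1,\ldots,Z_K$ be the resulting values of $Z(\psi)$. Put
\[
\bar Z=\frac1K\sum_{k=1}^K\re Z_k\,,\qquad \hat\omega(t)=\frac1K\sum_{k=1}^K\re\omega(t-Z_k)\,.
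\]
By (\ref{omega}), $\hat\omega$ integrates to one. If
\begin{equation}\label{check}
0\le\hat\omega(t)\le2\nu(t-\bar Z)\quad\text{for all }t\in\R\,,
\end{equation}
draw $T(\psi)$ from the density $\hat\omega$. Otherwise draw it from $\nu(\cdot-\bar Z)$. If some $Z_k$ is undefined, set $T(\psi)=0$. The $p$-value is $\hat p(\psi)=\Omega\{T(\psi)\}$. Thus $T(\psi)$ is the average bootstrap statistic plus a perturbation of order $1/S$, whose distribution depends on the data.

\section{Theory for general designs}
\label{sec:theory}

In what follows $C$ denotes a constant of the form $C_0\kappa^k$, where $k$ depends only on $r$, and $C_0$ only on $r$ and $S$. The symbols $c$, $\delta$ and $\rho$ denote reciprocals of such constants. Positive constants that depend on $S$ alone are written $C_S$, $c_S$ and $K_S$. The values of $C$, $c$, $C_S$ and $c_S$ may change from line to line. No constant depends on $n$, $p$, $g$ or the design.

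The first result identifies the root. It also shows that $Z(\psi_0)$, although of order one, has almost the same Fourier transform as a point mass at zero.

\begin{theorem}\label{t:root}
There are $\delta$ and $c$ with the following property. If Conditions~\ref{c1} and~\ref{c2} hold and $h\log n\le c$, there is an event $\G$ of probability at least $1-e^{-c/h}$ on which (\ref{weq}) has exactly one root $\theta_W$ with $\max_j|x_j^\top(\theta_W-\theta_0)|\le4\delta$. On $\G$ this maximum is at most $2\delta$ and $Z(\psi)$ is well defined. Moreover,
\begin{equation}\label{identity}
\bigl|\E\{e^{isZ(\psi_0)}1_\G\}-1\bigr|\le e^{-c/h}\qquad(s\in\C,\ |s|\le2S)\,.
\end{equation}
\end{theorem}

The main result concerns $T(\psi)$ computed with these roots.

\begin{theorem}\label{t:main}
Suppose that Conditions~\ref{c1} and~\ref{c2} hold, $h\log n\le c$ and $K_S\le K\le e^{c/h}$. Then
\begin{equation}\label{exact}
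\sup_E\Bigl|\pr\{T(\psi_0)\in E\}-\int_E\omega\Bigr|\le e^{-c/h}+e^{-c_S(\log K)^2}\,,
\end{equation}
the supremum being over Borel sets. For every $\psi$ and $x>0$, with $\mu=(\psi_0-\psi)/\sigma$,
\begin{equation}\label{power}
\pr\{|T(\psi)-L_0-\mu|>2x\}\le\frac1x\Bigl\{\frac3S+\frac1{K^{1/2}}+C(1+|\mu|)(h\log n)^{1/2}\Bigr\}+e^{-c/h}\,.
\end{equation}
\end{theorem}

Taking $K=\lceil\exp(h^{-1/2})\rceil$ in (\ref{exact}) gives
\[
\sup_{0\le u\le1}\bigl|\pr\{\hat p(\psi_0)\le u\}-u\bigr|\le e^{-c/h}\,,
\]
and the same bound holds for the coverage error of confidence sets obtained by inversion. If $h\log n\to0$, an error below any given power of $1/n$ needs only $K=\exp\{O(\sqrt{\log n})\}$ replicates.

When $h\log n\to0$, $L_0$ is asymptotically standard normal by Lyapunov's theorem. Also, $\Omega$ approaches the standard normal distribution function as $S$ grows. By (\ref{power}), the limiting local power therefore approaches that of the test based on $L_0+\mu$. It equals that power if $K\to\infty$ and $S\to\infty$ slowly enough.

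The root in Theorem~\ref{t:root} is described in terms of $\theta_0$, so it must be located from the data. Suppose that a pilot estimate has all its predictors within $\delta$ of the truth, except with probability $\pi_0$. Then one may take the root whose predictors are uniformly closest to those of the pilot, and $\pi_0$ is added to the bounds. The pilot may use the same data. No pilot is needed under the following condition, which holds for binary regression with logit or probit link and predictors in a known bounded interval.

\begin{condition}\label{c3}
There are known closed convex sets $\mathcal K_j\subset\R^r$ containing $\eta_{0j}$ such that $u_j$ is holomorphic and bounded by $M$ within distance one of $\mathcal K_j$, and $-v^\top u_j'(\eta)v\ge(M/\kappa)|v|^2$ for all $\eta\in\mathcal K_j$ and $v\in\R^r$.
\end{condition}

Let $\mathcal C$ be the convex set of $(\theta^1,\ldots,\theta^K)\in(\C^p)^K$ for which there are $m_j\in\mathcal K_j$ with $|x_j^\top\theta^k-m_j|\le\rho$ for all $j$ and $k$. Write $W^k$ for the $k$th set of weights.

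\begin{proposition}\label{p:find}
Suppose that Conditions~\ref{c1}--\ref{c3} hold, $h\log n\le c$ and $C\log n\le K\le e^{c/h}$. For a suitable $\rho$, with probability at least $1-e^{-c/h}-e^{-cK}$, the equations $U_{W^k}(\theta^k)=0$, $k=1,\ldots,K$, have exactly one joint solution in $\mathcal C$. It consists of the roots in Theorem~\ref{t:root}, and a projected fixed-point iteration converges to it geometrically.
\end{proposition}

With unbounded estimating functions the error remains smaller than any power of $h$.

\begin{proposition}\label{p:unbounded}
In Condition~\ref{c1}, replace $|u_j|\le M$ by $\E\exp(M_j/M)\le2$, where $M_j$ is the supremum of $|u_j|$ on the ball. There is $\gamma>0$, depending only on $r$, such that (\ref{exact}) and (\ref{power}) hold whenever $h^\gamma\log n\le c$ and $K_S\le K\le\exp(h^{-\gamma})$, with the following changes: $e^{-c/h}$ becomes $\exp(-h^{-\gamma}/2)$, $(h\log n)^{1/2}$ becomes $h^\gamma$, and $\delta$ is multiplied by a power of $h$.
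\end{proposition}

The orders in Theorem~\ref{t:main} cannot be improved. Consider $q$ strata, each of $m$ Bernoulli variables with log odds $\lambda_i\in[-2,2]$, and let $\psi=q^{-1}\sum_i\lambda_i$. Here $n=mq$, $h=1/m$, $\sigma$ is of order $n^{-1/2}$, and Conditions~\ref{c1}--\ref{c3} hold with a fixed $\kappa$.

\begin{theorem}\label{t:lower}
In this model the following hold.
\begin{enumerate}
\item[(a)] Let $q/m\to\infty$ and $\log q=O(m)$. Suppose that a sequence of tests, possibly randomized, has rejection probability within $\varepsilon_n$ of $\alpha$ whenever $\psi=0$, where $h\log(1/\varepsilon_n)\to\infty$. Then its power at $\lambda_1=\cdots=\lambda_q=xn^{-1/2}$ tends to $\alpha$ for every $x\in\R$.
\item[(b)] If $h\log n\ge21$, every estimator of $\psi$ errs by at least $n^{-2/5}/4$ with probability at least $2/5$, for some value of $\lambda$.
\end{enumerate}
\end{theorem}

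The idea behind Theorems~\ref{t:root} and~\ref{t:main} is as follows. By (\ref{weights}), averaging over $W_j$ leaves only terms that are linear in the contribution of observation $j$. That contribution can therefore be replaced by its mean without changing the expectation. Once all observations are replaced, $\theta_0$ solves (\ref{weq}) for any weights, and $Z(\psi_0)=0$. This gives (\ref{identity}), and hence $\E(\hat\omega)\approx\omega$. On the other hand, given the data, the imaginary part of $Z$ has one more unit of variance than the real part. This excess cancels the normal factor in (\ref{omega}), so that $\hat\omega\approx\nu(\cdot-\bar Z)$ is a true density. The main difficulty is to keep all $n$ fitted predictors in the region of analyticity, knowing nothing about the design except $h$.

We now prove the two theorems. The preliminary results used are derived in the Appendix, where the remaining statements are also proved.

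After an affine change of $\theta$ and a rescaling of $u_j$ and $g$, we may assume that $\theta_0=0$, $G=I$, $M=1$ and $\sigma=1$. Then $\|x_j\|^2\le h$, $1\le p\le nrh$, and
\begin{equation}\label{frame}
\sum_j|x_j^\top v|^2=|v|^2,\qquad\Bigl|\sum_jx_jz_j\Bigr|^2\le\sum_j|z_j|^2,\qquad\Bigl\|\sum_jx_jE_jx_j^\top\Bigr\|\le\max_j\|E_j\|\,.
\end{equation}
Put $b_0=A^{-\top}g$ and $\xi_j=b_0^\top x_ju_j(0)$. Then $|g|\le|b_0|\le\kappa$, $L_0=\sum_j\xi_j$, $\sum_j\E(\xi_j^2)=1$ and $|\xi_j|\le|x_j^\top b_0|\le\kappa h^{1/2}$.

A \emph{configuration} is a list $f=(f_1,\ldots,f_n)$ of pairs $f_j=(\phi_j,\Gamma_j)$. Here $\phi_j$ and $\Gamma_j$ are holomorphic on the unit ball of $\C^r$, take values in $\C^r$ and $\C^{r\times r}$, and are bounded by $3$. Two configurations are \emph{neighbours} if they differ in at most one entry. With all functions evaluated at $x_j^\top\theta$, define
\[
U_f(\theta)=\sum_jx_j\phi_j\,,\qquad J_f(\theta)=-\sum_jx_j\phi_j'x_j^\top\,,\qquad B_f(\theta)=\sum_jx_j\Gamma_jx_j^\top\,,
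\]
and $V_f(\theta)=g^\top J_f(\theta)^{-1}B_f(\theta)J_f(\theta)^{-\top}g$. Let $F_j=(u_j,u_ju_j^\top)$. For $k=0,\ldots,n$, let $f^{(k)}$ be the random configuration with entries $W_jF_j$ for $j\le k$ and $W_j\E(F_j)$ for $j>k$. The bootstrap corresponds to $f^{(n)}$.

Let $e(f)=\max\{\|J_f(0)-A\|,\|B_f(0)-B\|\}$. By Cauchy's estimates, $\phi_j$, $\phi_j'$ and $\Gamma_j$ are bounded and Lipschitz on $|z|\le1/2$, with absolute constants. Hence, by (\ref{frame}), we can fix $\delta\le1/8$ so that, whenever $e(f)$ and $\max_j|x_j^\top\theta|$ are at most $d\le4\delta$,
\begin{equation}\label{mono}
\re\{v^*J_f(\theta)v\}\ge\frac{|v|^2}{2\kappa}\,,\qquad|J_f(\theta)^{-\top}g-b_0|\le Cd\,,\qquad|V_f(\theta)-1|\le Cd\le\frac12\,.
\end{equation}
In particular, if $e(f)\le4\delta$, then $U_f$ has at most one root $\theta_f$ in the convex set $\max_j|x_j^\top\theta|\le4\delta$. Define
\[
\|\theta\|_*=\max\Bigl\{\max_j|x_j^\top\theta|,\ h^{1/2}|g^\top\theta|/|g|\Bigr\}\le h^{1/2}|\theta|\,.
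\]
Let $D(f)=\max\{e(f),\|\theta_f\|_*\}$ if $\theta_f$ exists and this maximum is below $4\delta$, and let $D(f)=4\delta$ otherwise. When $D(f)<4\delta$, write $N=g^\top\theta_f$, $V=V_f(\theta_f)$ and $Z=NV^{-1/2}$, and note that $|N|+|Z|\le CD(f)h^{-1/2}$. Also put $L=\sum_jb_0^\top x_j\phi_j(0)$.

Four preliminary results are needed. The first is that, if $D(f)\le3\delta$ and $f'$ is a neighbour of $f$, then
\begin{equation}\label{stable}
D(f')\le D(f)+Ch\le D(f)+\delta/2\,.
\end{equation}

The second bounds the joint effect of all one-entry changes. Let $D(f)\le3\delta$, let $f^j$ differ from $f$ only in entry $j$, and write $\I(H)^2=\sum_j|H(f^j)-H(f)|^2$. For any choice of the $f^j$ and any $v\in\C^p$,
\begin{equation}\label{infl}
\I(v^\top\theta_f)\le C|v|\,,\qquad\I(V)\le Ch^{1/2}\,,\qquad\I(N-L)\le C\{D(f)+h\}\,.
\end{equation}

The third is a concentration inequality. Let $H$ be a real function of $n$ independent variables with $|H|\le\beta$. Let $H_j$ be its value when the $j$th variable is replaced by an independent copy. If $\sum_j(H-H_j)_+^2\le v$ on an event $\mathcal A$ determined by the original variables, then for $\lambda>0$
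\begin{equation}\label{conc}
\log\E e^{\lambda(H-\E H)}\le\lambda^2\bigl\{v+4n\beta^2e^{2\lambda\beta}\pr(\mathcal A^c)\bigr\}\,.
\end{equation}

The fourth is the replacement step. Let $\pi_k=\pr\{D(f^{(k)})>\delta/2\}$. Let $H(f)$ be a holomorphic function of $(\theta_f,V)$ when $D(f)\le2\delta$, and zero otherwise. If $|H|\le\beta$, and $H(f)=0$ whenever $\theta_f=0$, then
\begin{equation}\label{replace}
|\E H(f^{(k)})|\le2\beta(\pi_0+\cdots+\pi_{k-1})\,.
\end{equation}

We also use the Efron--Stein inequality, $\Var(H)\le\frac12\sum_j\E|H-H_j|^2$, and the matrix Bernstein inequality \citep[Theorem 1.6]{Tropp}. For independent centred matrices $E_j$ with $\|E_j\|\le3$, the latter gives
\begin{equation}\label{bern}
\pr\Bigl(\Bigl\|\sum_jx_jE_jx_j^\top\Bigr\|>t\Bigr)\le2p\,e^{-t^2/(20h)}\qquad(0<t\le1)\,,
\end{equation}
since the summands are bounded by $3h$ and the variance parameter is at most $9h$.

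\begin{proof}[Proof of Theorem~\ref{t:root}]
We show by induction on $k$ that
\begin{equation}\label{tail}
\pr\{D(f^{(k)})>t\}\le e^{-ct^2/h}\qquad\text{for }C(h\log n)^{1/2}\le t\le\delta/2\,,
\end{equation}
with constants that do not depend on $k$. When $h\log n$ is small enough, (\ref{tail}) implies $\pi_k\le n^{-10}$, and only this consequence is used in the inductive step. For every $k$, (\ref{bern}) gives $\pr\{e(f^{(k)})>t\}\le4p\,e^{-t^2/(20h)}$. For $k=0$ this proves (\ref{tail}), because $\theta=0$ is a root.

Let $v$ be a column of some $x_j$, or the vector $h^{1/2}g/|g|$, so that $|v|\le h^{1/2}$. Let $\ell(\theta)$ be one of $\pm\re(v^\top\theta)$ and $\pm\im(v^\top\theta)$. There are $4(nr+1)$ such functionals, and $\|\theta\|_*\le(2r)^{1/2}\max_\ell\ell(\theta)$. Define
\[
H_\ell(f)=\min\bigl[\delta,\ \max\{\ell(\theta_f),\,D(f)-\delta\}\bigr]\,,
\]
which is understood to equal $\delta$ when $D(f)\ge2\delta$. We claim that
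\begin{equation}\label{global}
\sum_j\{H_\ell(f)-H_\ell(f^j)\}_+^2\le Ch\qquad\text{for every configuration }f\,.
\end{equation}
If $D(f)>3\delta$, then $D(f^j)>2\delta$ by (\ref{stable}), so $H_\ell(f^j)=\delta$ and the sum is zero. If $D(f)\le3\delta$, all neighbours have $D<4\delta$. At $f$ and at its neighbours, the inner maximum is then the supremum of one fixed family of functionals. Up to additive constants, these are $\re(w^\top\theta_f)$ with $|w|\le h^{1/2}$, and $\re\{w_1^\top J_f(0)w_2\}$ and $\re\{w_1^\top B_f(0)w_2\}$ with $|w_1|=|w_2|=1$. The sum in (\ref{global}) is at most $\I^2$ of the functional that attains the supremum at $f$. For the first type this is at most $Ch$, by (\ref{infl}). For the other two it is at most $36\sum_j|x_j^\top w_1|^2|x_j^\top w_2|^2\le36h$. This proves the claim. By (\ref{conc}), with $\mathcal A$ the whole space,
\begin{equation}\label{Htail}
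\pr\{H_\ell(f^{(k)})>\E H_\ell(f^{(k)})+t\}\le e^{-ct^2/h}\qquad(t>0)\,.
\end{equation}

Suppose now that $\pi_0,\ldots,\pi_{k-1}\le n^{-10}$, and write $f=f^{(k)}$. By (\ref{stable}), $\pr\{D(f)>\delta\}\le n^{-10}$. Let $Q=v^\top\theta_f1\{D(f)\le2\delta\}$, so that $|Q|\le2\delta$. By (\ref{replace}), $|\E Q|\le n^{-9}$. By the Efron--Stein inequality, (\ref{stable}) and (\ref{infl}), $\Var(Q)\le Ch+n^{-9}$. Since $H_\ell\le|Q|$ when $D(f)\le\delta$, and $h\ge1/(nr)$, we obtain $\E H_\ell\le Ch^{1/2}$.

If $H_\ell<t/(2r)^{1/2}$ for all $\ell$, where $t\le\delta/2$, then $D(f)<2\delta$ and $\|\theta_f\|_*\le t$. If also $e(f)\le t$, then $D(f)\le t$. A union bound based on (\ref{Htail}) and (\ref{bern}) gives (\ref{tail}) for $k$, and the induction is complete.

Take $\G=\{D(f^{(n)})\le2\delta\}$. The statements about the root follow from (\ref{tail}) and (\ref{mono}). For (\ref{identity}), apply (\ref{replace}) to $e^{isZ}-1$, with $\beta=1+\exp(Ch^{-1/2})$ and $\pi_k\le e^{-c/h}$. The factor $2n\beta$ is absorbed by reducing $c$.
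\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $f=f^{(n)}$, $D=D(f)$ and $Z^\circ=Z1_\G$, so that $|Z^\circ|\le Ch^{-1/2}$ and $L=\sum_jW_j\xi_j$. The Appendix shows that, for $E$ holomorphic and bounded on $|s|<2S$,
\begin{equation}\label{kernel}
\Bigl|\frac1{2\pi}\int_{-S}^Se^{-isx}\hat\nu(s)E(s)\,ds\Bigr|\le C_S\,\nu(x)\sup_{|s|<2S}|E(s)|\qquad(x\in\R)\,.
\end{equation}

We first show that (\ref{check}) holds with overwhelming probability at $\psi=\psi_0$. Let $t\le\delta/2$ be a small constant, to be fixed below. Let $\mathcal Y$ be the set of samples for which
\[
\pr(D>t\mid Y)\le e^{-c/h}\qquad\text{and}\qquad\Bigl|\sum_j\xi_j^2-1\Bigr|\le t\,.
\]
By (\ref{tail}) and Markov's inequality, together with Hoeffding's inequality and $\sum_j|x_j^\top b_0|^4\le Ch$, we have $\pr(Y\notin\mathcal Y)\le e^{-c/h}$ for a suitable $c$ depending on $t$. Fix $Y\in\mathcal Y$, so that only the weights are random.

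On $\{D\le t\}$ we have $|N|\le Cth^{-1/2}$, and $|V-1|\le Ct$ at all neighbours. Since $Z-L=(N-L)+N(V^{-1/2}-1)$, (\ref{infl}) gives $\I(Z^\circ-L)\le C_1t$ on this event, where $C_1$ does not depend on $t$. We require $C_1t\le1$. Changes in the weights give $\I(L)\le4(\sum_j\xi_j^2)^{1/2}\le6$, so $\I(Z^\circ)\le7$ on $\{D\le t\}$.

Let $\zeta=\E(Z^\circ\mid Y)$. It is real, because conjugating the weights preserves their distribution and $D$, and conjugates $Z$. Put $X=Z^\circ-\zeta$ and $X_0=\sum_j(W_j-1)\xi_j$. Off $\{D\le t\}$ we use the crude bound $\I(Z^\circ-L)^2\le Cn/h$. The Efron--Stein inequality and (\ref{conc}) then give
\begin{equation}\label{condl}
\E(|X-X_0|^2\mid Y)\le C_1^2t^2\,,\qquad\E(e^{\lambda\re X}\mid Y)\le e^{50\lambda^2}\,,\qquad\E(e^{\lambda\im X}\mid Y)\le e^{50\lambda^2}
\end{equation}
for $|\lambda|\le ch^{-1/2}$. This range includes $|\lambda|\le12S$ when $h$ is small. By Hoeffding's lemma, $X_0$ satisfies the last two bounds for all $\lambda$.

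By (\ref{weights}),
\[
\E(e^{isX_0}\mid Y)=\prod_j(1+is\xi_j)e^{-is\xi_j}=\exp\Bigl\{\frac{s^2}2\sum_j\xi_j^2+O\bigl(|s|^3\kappa h^{1/2}\bigr)\Bigr\}\,.
\]
For $|s|\le2S$ we also have $|e^{isX}-e^{isX_0}|\le2S|X-X_0|(e^{2S|X|}+e^{2S|X_0|})$. Hence (\ref{condl}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{condclt}
\sup_{|s|\le2S}\bigl|\E(e^{isX}\mid Y)-e^{s^2/2}\bigr|\le C_S\{(1+C_1)t+\kappa h^{1/2}\}\,.
\end{equation}

Let $X_1,\ldots,X_K$ be the replicates of $X$, and $\hat M(s)=K^{-1}\sum_ke^{isX_k}$. Let $\epsilon\in(0,1)$ depend on $S$ alone. The Appendix shows that, for $K\ge K_S$,
\begin{equation}\label{MC}
\pr\Bigl\{\sup_{|s|\le2S}|\hat M(s)-\E(e^{isX}\mid Y)|>\epsilon\Bigm|Y\Bigr\}\le e^{-c_S(\log K)^2}+Ke^{-c/h}\,.
\end{equation}
Choose $t$, and then the bound on $h\log n$, so that (\ref{condclt}) is at most $\epsilon$. Suppose that the event in (\ref{MC}) does not occur and that all $K$ replicates lie in $\G$. Then $|\hat M(s)-e^{s^2/2}|\le2\epsilon$ for $|s|\le2S$, and Cauchy's estimate gives $|\bar Z-\zeta|\le|\hat M'(0)|\le\epsilon/S$. By (\ref{omega}),
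\[
\hat\omega(x+\bar Z)-\nu(x)=\re\frac1{2\pi}\int_{-S}^Se^{-isx}\hat\nu(s)\bigl\{e^{-s^2/2-is(\bar Z-\zeta)}\hat M(s)-1\bigr\}\,ds\,.
\]
By (\ref{kernel}) this is at most $C_S\epsilon\,\nu(x)$ in absolute value. Fixing $\epsilon<1/C_S$ gives (\ref{check}). Thus, if $\mathcal B$ is the event that all replicates lie in $\G$ and (\ref{check}) holds,
\begin{equation}\label{B}
\pr(\mathcal B^c)\le e^{-c_S(\log K)^2}+3Ke^{-c/h}\,.
\end{equation}

Let $\omega^\circ$ be defined like $\hat\omega$, but with zero in place of each term whose replicate is not in $\G$. On $\mathcal B$, $T(\psi_0)$ is drawn from $\omega^\circ$. The left-hand side of (\ref{exact}) is therefore at most
\[
\pr(\mathcal B^c)+\E\bigl(\|\omega^\circ\|_{L^1}1_{\mathcal B^c}\bigr)+\|\E(\omega^\circ)-\omega\|_{L^1}\,.
\]
The last term is at most $C_Se^{-c/h}$, by (\ref{omega}), (\ref{identity}) and (\ref{kernel}). For the middle term, (\ref{kernel}) gives $\|\omega(\cdot-Z)\|_{L^1}\le C_Se^{2S|\im Z|}$. Moreover, $\E(e^{4S|\im Z^\circ|})\le C_S$. This follows from (\ref{condl}) on $\mathcal Y$, since $\zeta$ is real, and from $\exp(Ch^{-1/2}-c/h)\le1$ off $\mathcal Y$. The middle term is thus at most $C_S\pr(\mathcal B^c)^{1/2}$. Now (\ref{B}) gives (\ref{exact}), after the constants are adjusted.

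For (\ref{power}), note that (\ref{tail}) implies $\E(D^2)\le Ch\log n$. The mean of $N1_\G-L$ is at most $e^{-c/h}$ in absolute value, by (\ref{replace}). Its variance is at most $Ch\log n$, by the Efron--Stein inequality and (\ref{infl}). Since $Z(\psi)=(N+\mu)V^{-1/2}$, $|V-1|\le CD$ and $\E|L|^2=4$, we get
\[
\E|Z(\psi)1_\G-L-\mu|\le C(1+|\mu|)(h\log n)^{1/2}\,.
\]
The average of the $K$ replicates of $\re L$ differs from $L_0$ by a centred variable with variance $1/K$. All replicates lie in $\G$ except with probability $e^{-c/h}$. In that case the conditional density of $T(\psi)-\bar Z$ is at most $2\nu$, whether or not (\ref{check}) holds, and $2\int_{|y|>x}\nu(y)\,dy\le3/(Sx)$. Markov's inequality completes the proof.
\end{proof}

\section{Examples}

In the examples below, the bounds refer to the root in Theorem~\ref{t:root} and to the largest values of $K$ that are useful in (\ref{exact}).

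\subsection{Stratified models}

Take $\theta=(\psi,\lambda_1,\ldots,\lambda_q)^\top$ and $r=2$, with predictors $(\psi,\lambda_i)$ for the $m$ observations of stratum $i$. Then $G=\mathrm{diag}(n,m,\ldots,m)$ and $h=1/m$. Condition~\ref{c2} holds for the score if the $2\times2$ information per observation is bounded below in each stratum. For bounded analytic scores, the error of the $p$-value is $e^{-cm}$ whenever $\log q\le cm$.

The beta, gamma and curved normal models studied by \citet{BKSS} have scores that are linear in variables with exponential moments, and whose coefficients are analytic in the parameters. On compact parameter sets, Proposition~\ref{p:unbounded} gives error $\exp(-m^\gamma/2)$ for $\log q\le cm^\gamma$, and in particular for $q=O(m^\alpha)$ with any $\alpha$.

For their binomial matched pairs model, take $r=1$ and predictors $\lambda_i+\psi z_j$, with $z_j$ binary and balanced. Then $h=1/m+1/n$. With parameters in a known bounded set, Condition~\ref{c3} holds for the logit and probit links, and the error is $e^{-cm}$. Discreteness plays no role.

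\subsection{Regression with many covariates}

If the design is balanced, in the sense that $h=O(p/n)$, the error is $\exp(-cn/p)$ for $p\le cn/\log n$. This holds for every contrast, with no sparsity and no model for the covariates. For binary regression with predictors in a known bounded interval, Proposition~\ref{p:find} locates the roots.

The result also has content for fixed $p$. Let $u_j(\eta)=Y_j-\eta$, with bounded errors whose variances are bounded below. The error distributions may be unknown, discrete and all different. Here $\theta_W$ is a weighted least squares estimate, and $T(\psi)$ is a version of the heteroskedasticity-robust $t$ statistic whose null distribution is known to within $e^{-cn}$. A distribution-free form of the Behrens--Fisher problem is a special case.

\subsection{Crossed effects and networks}

For a complete $q\times m$ table with additive row and column effects, $h\le1/q+1/m$. More generally, let the observations be the edges of a connected graph, with predictors $\lambda_i-\lambda_{i'}$ and one effect fixed at zero. This includes paired comparisons and incomplete two-way layouts. The leverage of an edge is its effective resistance, and a covariate adds the leverage of its residual from the effects. Theorem~\ref{t:main} therefore applies to every graph in which these leverages are at most $c/\log n$, with no further condition on its structure.

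\section{Concluding remarks}

In analytic models, the largest leverage governs both the validity and the accuracy of inference about a scalar parameter. If $h\log n$ is small, a pivot exists that is exact to within $\exp(-c/h)$ and loses arbitrarily little power. Theorem~\ref{t:lower} shows that a general result cannot have a larger order of exponent, or allow $h\log n$ to be large. Particular models can do better, as when an exact conditional test is available.

The construction has limitations. The pivot is randomized, as exact tests for discrete data generally must be. The constants obtained from the proof deteriorate quickly with $S$, and we have no numerical evidence on the sample sizes at which the method becomes competitive. The full accuracy needs $\exp(h^{-1/2})$ replicates. Without Condition~\ref{c3}, a pilot estimate is required to select the root. The exponent $\gamma$ in Proposition~\ref{p:unbounded} is not claimed to be optimal.

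It remains open whether the error $\exp(-c/h)$ can be reached in general designs with polynomially many replicates, and whether the added randomization can be avoided for continuous data. Dependent observations are also not covered, since the replacement step uses independence.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{Appendix}

The normalization of Section~\ref{sec:theory} is in force, except in the last two proofs.

\subsection*{Derivation of (\ref{stable})}

We have $e(f')\le e(f)+6h$ and $|U_{f'}(\theta_f)|\le6h^{1/2}$. On the ball $|\theta-\theta_f|\le12\kappa h^{1/2}$, we have $\|\theta\|_*\le D(f)+12\kappa h<4\delta$, so (\ref{mono}) applies to $f'$. On the boundary of this ball,
\[
\re\{(\theta-\theta_f)^*U_{f'}(\theta)\}\le6h^{1/2}|\theta-\theta_f|-|\theta-\theta_f|^2/(2\kappa)=0\,.
\]
By Brouwer's theorem, $U_{f'}$ has a root in the ball. Hence $D(f')\le D(f)+12\kappa h$.

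\subsection*{Derivation of (\ref{infl})}

Write $\theta=\theta_f$, $\theta^j=\theta_{f^j}$, $d_j=\theta^j-\theta$ and $J=J_f(\theta)$. Let $\bar J_j=\int_0^1J_f(\theta+yd_j)\,dy$ and $s_j=(\phi_j^j-\phi_j)(x_j^\top\theta^j)$, where $\phi_j^j$ belongs to the changed entry of $f^j$. Subtracting the two equations gives
\[
d_j=\bar J_j^{-1}x_js_j\,,\qquad|s_j|\le6\,,\qquad\|\bar J_j^{-1}\|\le2\kappa\,.
\]
Let $\Lambda=\max_l\sum_j|x_l^\top d_j|^2$. The matrix $\bar J_j-J$ has the form $\sum_lx_lE_{lj}x_l^\top$ with $\|E_{lj}\|\le C|x_l^\top d_j|$. By (\ref{frame}), for any $w$,
\begin{equation}\label{HS}
\sum_j|(\bar J_j-J)^\top w|^2\le C\sum_l|x_l^\top w|^2\sum_j|x_l^\top d_j|^2\le C\Lambda|w|^2\,.
\end{equation}
For $w=J^{-\top}v$ we have $v^\top\bar J_j^{-1}=w^\top-w^\top(\bar J_j-J)\bar J_j^{-1}$. Since $|\bar J_j^{-1}x_js_j|\le Ch^{1/2}$,
\begin{equation}\label{lin}
\sum_j|v^\top d_j-w^\top x_js_j|^2\le Ch\Lambda|v|^2\,.
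\end{equation}
It follows that $\sum_j|v^\top d_j|^2\le C(1+h\Lambda)|v|^2$. Taking for $v$ the columns of $x_l$ gives $\Lambda\le Ch(1+h\Lambda)$, and therefore $\Lambda\le Ch$ for small $h$. This proves the first bound in (\ref{infl}).

For the third bound, take $v=g$ in (\ref{lin}), so that $w=b=J^{-\top}g$. The change in $L$ is $b_0^\top x_j(\phi_j^j-\phi_j)(0)$. By (\ref{mono}), $|b-b_0|\le CD(f)$. By (\ref{stable}), $|s_j-(\phi_j^j-\phi_j)(0)|\le C\{D(f)+h\}$. The bound now follows from (\ref{frame}).

For the second bound, let $J^j$, $B^j$ and $b^j$ be the analogues of $J$, $\tilde B=B_f(\theta)$ and $b$ for $f^j$. The change of entry $j$ contributes at most $Ch^{1/2}|x_j^\top b|$ to each of $|(J^j-J)^\top b|$ and $|(B^j-\tilde B)b|$. The change of $\theta$ is handled as in (\ref{HS}). Hence
\[
\sum_j|(J^j-J)^\top b|^2+\sum_j|(B^j-\tilde B)b|^2\le Ch\,.
\]
Since $b^j-b=-(J^j)^{-\top}(J^j-J)^\top b$, we also have $\sum_j|b^j-b|^2\le Ch$. The change in $V$ equals $(b^j-b)^\top B^jb^j+b^\top B^j(b^j-b)+b^\top(B^j-\tilde B)b$, which gives $\I(V)^2\le Ch$.

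\subsection*{Derivation of (\ref{conc})}

For $\lambda>0$, the symmetrized modified logarithmic Sobolev inequality \citep[Theorem 6.15]{BLM} gives
\[
\lambda\E(He^{\lambda H})-\E(e^{\lambda H})\log\E(e^{\lambda H})\le\lambda^2\sum_j\E\{e^{\lambda H}(H-H_j)_+^2\}\,.
\]
Split the right-hand side according to $\mathcal A$, and use $\E(e^{\lambda H})\ge e^{-\lambda\beta}$. It is then at most $\lambda^2v_\lambda\E(e^{\lambda H})$, where $v_\lambda$ is the expression in braces in (\ref{conc}). Thus the derivative of $\lambda^{-1}\log\E e^{\lambda(H-\E H)}$ is at most $v_\lambda$, which increases with $\lambda$. Integration from zero gives (\ref{conc}).

\subsection*{Derivation of (\ref{replace})}

Let $f^-$ be $f^{(k)}$ with its $k$th entry set to zero. It is a neighbour of both $f^{(k)}$ and $f^{(k-1)}$, and is independent of $(W_k,Y_k)$. By (\ref{stable}), $\pr\{D(f^-)>\delta\}\le\pi_{k-1}$.

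Fix $f^-$ with $D(f^-)\le\delta$, and a pair $F=(\phi,\Gamma)$ bounded by one. For $|w|<3$, inserting $wF$ as the $k$th entry gives a configuration with $D\le3\delta/2$. By the implicit function theorem and the uniqueness of the root, the value of $H$ at this configuration is holomorphic in $w$. Its value at $w=0$ is $H(f^-)$. By the chain rule, its derivative at $w=0$ is a linear function of $\phi$, $\phi'$ and $\Gamma$ evaluated at $x_k^\top\theta_{f^-}$, with coefficients that depend only on $f^-$.

By (\ref{weights}), the average over $w=W_k$ is therefore an affine function of $F$. Its expectation for $F=F_k$ equals its value for $F=\E(F_k)$. Hence $|\E H(f^{(k)})-\E H(f^{(k-1)})|\le2\beta\pi_{k-1}$. Finally, $H(f^{(0)})=0$, because $\theta=0$ is a root for $f^{(0)}$.

\subsection*{Derivation of (\ref{kernel}) and (\ref{MC})}

Suppose that $|E|\le1$ on $|s|<2S$. The function $\hat\nu E$ is continuous on $\R$ and vanishes outside $(-S,S)$. By Cauchy's estimates, its derivative has total variation at most $C_S$. Two integrations by parts bound its Fourier transform by $C_S/(1+x^2)$. Since $\nu(x)\ge c_S/(1+x^2)$, this gives (\ref{kernel}).

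For (\ref{MC}), all probabilities are conditional on $Y\in\mathcal Y$. By (\ref{condl}) and Chernoff's bound,
\[
\pr(|X|>x)\le4e^{-x^2/400}+4e^{-c/h}\,.
\]
Take $x=(\log K)/(12S)$, and replace $e^{isX_k}$ by $e^{isX_k}1\{|X_k|\le x\}$. This changes $\hat M$ with probability at most $K\pr(|X|>x)$. By (\ref{condl}), it changes the mean by at most $C_S\pr(|X|>x)^{1/2}$ for $|s|\le2S$. The latter is below $\epsilon/2$ when $K\ge K_S$ and $h$ is small.

The truncated terms are bounded by $K^{1/4}$ on the circle $|s|=3S$. Consider the $L^2$ norm of their centred average, for the uniform distribution on this circle. It has expectation at most $K^{-1/4}$, and changes by at most $2K^{-3/4}$ when one replicate is changed. By the bounded differences inequality, it exceeds $2K^{-1/8}$ with probability at most $\exp(-K^{1/4}/2)$. By Cauchy's formula, the supremum over $|s|\le2S$ is at most three times this norm. Collecting the bounds gives (\ref{MC}).

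\subsection*{Proof of Proposition~\ref{p:find}}

Let $\theta_*^k$ be the roots in Theorem~\ref{t:root}, and put $P_j^0=-u_j'(0)$. By (\ref{tail}), (\ref{bern}) and Hoeffding's inequality, with the stated probability we have, for all $j$ and $k$,
\begin{equation}\label{events}
|x_j^\top\theta_*^k|\le\rho\,,\qquad\Bigl\|\sum_l(W_l^k-1)x_lP_l^0x_l^\top\Bigr\|\le\rho\,,\qquad\Bigl|\frac1K\sum_{l=1}^K(W_j^l-1)\Bigr|\le\rho\,.
\end{equation}
In particular, $(\theta_*^k)\in\mathcal C$. Take any $(\theta^k)\in\mathcal C$, with associated points $m_j$. Put $v_{jk}=x_j^\top(\theta^k-\theta_*^k)$, so that $|v_{jk}-m_j|\le2\rho$, and let $\Sigma=\sum_{j,k}|v_{jk}|^2$. In this proof, $O(\cdot)$ involves absolute constants.

We have $u_j(x_j^\top\theta^k)-u_j(x_j^\top\theta_*^k)=-P_{jk}v_{jk}$, where $P_{jk}$ is the average of $-u_j'$ over the segment joining the two points. Let $P_j=-\int_0^1u_j'(ym_j)\,dy$. Then $\|P_{jk}-P_j\|=O(\rho)$ and $\|P_j-P_j^0\|=O(\min\{1,|m_j|\})$. Now
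\[
-\sum_k(\theta^k-\theta_*^k)^*U_{W^k}(\theta^k)=\sum_{j,k}v_{jk}^*\bigl\{P_j+(W_j^k-1)P_j^0+W_j^k(P_{jk}-P_j)+(W_j^k-1)(P_j-P_j^0)\bigr\}v_{jk}\,.
\]
By Condition~\ref{c3}, the first term contributes a real part of at least $\Sigma/\kappa$. The second contributes $O(\rho\Sigma)$ by (\ref{events}), and so does the third.

In the fourth term, the indices with $|m_j|\le4\rho$ contribute $O(\rho\Sigma)$. For the other indices, $|m_j|/2\le|v_{jk}|\le2|m_j|$. Replacing $v_{jk}$ by $m_j$ then costs $O(\rho|m_j|^2)$ for each $k$. After this replacement, the sum over $k$ is $O(K\rho|m_j|^2)$, by the last bound in (\ref{events}). So the fourth term also contributes $O(\rho\Sigma)$.

For $\rho$ a small multiple of $\delta$, the real part of the left-hand side is thus at least $\Sigma/(2\kappa)$, and uniqueness follows. Also, $\sum_k|U_{W^k}(\theta^k)|^2=O(\Sigma)$. Consider the step $\theta^k\mapsto\theta^k+aU_{W^k}(\theta^k)$, followed by Euclidean projection on $\mathcal C$. It multiplies $\Sigma$ by at most $1-a/\kappa+O(a^2)$, which is below $1-c$ when $a$ is a small multiple of $1/\kappa$.

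\subsection*{Proof of Proposition~\ref{p:unbounded}}

Let $\varepsilon=\exp(-h^{-\gamma})$ and $M'=M\log(2/\varepsilon)$, so that $\pr(M_j>M')\le\varepsilon$. Using auxiliary randomization if necessary, choose independent events $\mathcal E_j\supset\{M_j>M'\}$ of probability exactly $\varepsilon$. On $\mathcal E_j$, replace the function $u_j$ by $\E(u_j\mid\mathcal E_j)$. By Jensen's inequality, $\E(M_j\mid\mathcal E_j)\le M'$.

The new functions are independent and bounded by $M'$, and they have the same means as before. Hence $A$ is unchanged, while $B$ and $\sigma^2$ change by a relative amount at most $C\varepsilon\log^2(2/\varepsilon)$. Conditions~\ref{c1} and~\ref{c2} therefore hold with $\kappa$ replaced by at most $Ch^{-\gamma}$. The old and new functions all agree, except with probability $n\varepsilon$.

Apply Theorem~\ref{t:main} to the new functions. Its constants $C$ and $1/c$ are multiplied by at most a constant times $h^{-\gamma k}$, with $k$ depending only on $r$. Choosing $\gamma$ with $\gamma(k+2)\le1/2$ gives the result.

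\subsection*{Proof of Theorem~\ref{t:lower}}

For (a), let $\beta(\lambda)$ be the rejection probability. Then
\[
\beta(\lambda)-\alpha=P(\lambda)\prod_i(1+e^{\lambda_i})^{-m}\,,
\]
where $P$ is a polynomial in $e^{\lambda_1},\ldots,e^{\lambda_q}$ satisfying $|P(\lambda)|\le\prod_i(1+e^{\re\lambda_i})^m$. For $|z|\le1$,
\begin{equation}\label{ratio}
\frac{1+e^{\re z}}{|1+e^z|}\le\frac1{\cos(\im z/2)}\le e^{|z|^2}\,.
\end{equation}
Thus $\beta_n(x)=\beta(xn^{-1/2},\ldots,xn^{-1/2})-\alpha$ is holomorphic, and bounded by $e^{|x|^2}$, for $|x|\le n^{1/2}$.

Now consider
\[
Q(z)=P(z/q-z,\ z/q,\ \ldots,\ z/q)\,(1+e^{z/q})^{-m(q-1)}\,.
\]
By (\ref{ratio}), $\log|Q|\le C_Rm$ on each fixed disc $|z|\le R$, for large $q$. For real $z\in[-1,1]$ the argument of $P$ satisfies the null hypothesis, so $|Q(z)|\le\varepsilon_n(1+e)^m$. Apply the two-constants theorem \citep[Section 4.3]{Ransford} to a disc slit along $[-1,1]$. For each integer $k\ge0$ it gives $|Q(2\pi ik)|\le\varepsilon_n^{a_k}e^{C_km}$, where $a_k>0$ and $C_k$ depend only on $k$.

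Since $P$ has period $2\pi i$ in its first argument,
\[
Q(2\pi ik)=(1+e^{2\pi ik/q})^m\,\beta_n(ky_n)\,,\qquad y_n=2\pi i(m/q)^{1/2}\to0\,.
\]
The first factor has modulus at least one for large $q$, and $|y_n|\ge q^{-1/2}\ge e^{-O(m)}$. Because $\log(1/\varepsilon_n)/m\to\infty$, we get $\beta_n(ky_n)=o(|y_n|^l)$ for all fixed $k$ and $l$. Hence the divided difference of $\beta_n$ at $0,y_n,\ldots,ly_n$ tends to zero for every $l$. Any locally uniform limit of $\beta_n$ therefore has all its derivatives zero at the origin. By Montel's theorem, $\beta_n\to0$ locally uniformly.

For (b), we use two priors with matching moments, a standard device in functional estimation \citep[see, for instance,][]{WY}. Let $s=1/\{12(m+1)\}$ and $p_k=2/3+ks$ for $k=0,\ldots,m+1$. Give the success probability $p_k$ the mass $2^{-m}\binom{m+1}k$, using the even $k$ for one prior and the odd $k$ for the other. For smooth $\varphi$, the two expectations of $\varphi$ differ in absolute value by $2^{-m}s^{m+1}|\varphi^{(m+1)}(\tilde p)|$, for some $\tilde p\in[2/3,3/4]$. This vanishes for polynomials of degree at most $m$. Drawing the stratum parameters independently from either prior thus gives the same distribution of the data.

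For $\varphi(p)=\log\{p/(1-p)\}$ we have $\varphi^{(m+1)}\ge m!\,3^{m+1}/2$ on $[2/3,3/4]$. The prior means of $\lambda_i$ therefore differ by
\[
\Delta\ge m!\,\{8(m+1)\}^{-(m+1)}\ge e^{-8m}\,.
\]
If $h\log n\ge21$, then $\log q\ge20m$, so $\Delta\ge n^{-2/5}$ and $q\Delta^2\ge e^4$. Under either prior, $\lambda_i\in[\log2,\log3]$ and $\Var(\psi)\le1/(24q)$. By Chebyshev's inequality, $\psi$ is within $\Delta/4$ of its mean with probability at least $0.98$. Under one of the two priors, any given estimator is at distance at least $\Delta/2$ from that mean with probability at least $1/2$. Its error is then at least $\Delta/4$ with probability at least $0.48$, and the same is true for some fixed $\lambda$.

\end{document}
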